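\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Matrix concentration from scalar logarithmic Sobolev inequalities, uniformly in the matrix size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the concentration of Lipschitz matrix-valued functions under a measure that is only known to satisfy a scalar logarithmic Sobolev inequality. A subgaussian bound is obtained whose variance does not depend on the size of the matrices. It exceeds the variance given by the scalar theory by a factor of order $\ln\ln n$ for a measure on $\R^n$, and of order $\ln\ln\ln N$ for a reversible chain on $N$ states. For chains, this is exponentially smaller than the factor provided by complete entropy inequalities. No curvature or independence assumption is made. The proof rests on a transport inequality in which the Holevo information replaces the Shannon information, the latter entering only through an iterated logarithm. The result answers a question of Huang and Tropp up to the factors above. We do not decide whether they can be removed.
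\end{abstract}

\section{Introduction}

The subject of this paper is the passage from scalar functional inequalities to concentration for random matrices. A random point $X$ has a law that satisfies a logarithmic Sobolev inequality, and $F$ is a Lipschitz function with values in the $d\times d$ Hermitian matrices. When $d=1$, the variable $F(X)$ is subgaussian. We ask what remains of this fact for the operator norm of $F(X)-\E F(X)$ when $d$ is large.

Sums of independent matrices show what to expect. Their deviations have subgaussian tails with a prefactor $d$, so that the typical norm is of order $\sqrt{\ln d}$ \citep{LP91,Tropp12}. Nonlinear functions of independent variables were treated by \citet{CT14} and \citet{PMT16}.

Without independence, three kinds of results are available. First, a Poincar\'e inequality gives subexponential tails and a norm of order $\ln d$ \citep{ABY20,HT21a}, and the scalar form of that inequality is enough \citep{HT21a,GKS21}. Second, positive Bakry--\'Emery curvature gives subgaussian tails \citep{JZ15,HT21b}. Third, subgaussian tails follow from a \emph{complete} logarithmic Sobolev inequality, that is, one which is assumed for matrix-valued functions of every size \citep{GJL20}. Huang and Tropp raised the question of whether the ordinary logarithmic Sobolev inequality suffices.

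To our knowledge, the best general bound that is uniform in $d$ comes from the third approach. \citet{GJLL25} control the complete constant by the uniform mixing time. For a finite chain, this time is at most of order $\ln\ln(1/\mu_{\min})$ times the scalar constant, where $\mu_{\min}$ is the smallest stationary probability \citep{DSC96}. The variance is then inflated by a factor of order $\ln\ln(1/\mu_{\min})$, which is at least $\ln\ln N$ on $N$ states. This loss has a simple origin. The top eigenvector of $F(X)$ may carry much more than $\ln d$ nats of Shannon information about $X$, and the dynamics is only known to halve that information in each unit of time.

We show that each halving can be made far cheaper. The average of $F$ over $K$ points has a squared gradient that is $K$ times smaller than that of $F$. We generate $K$ points which all agree with the same eigenvector and are nevertheless almost independent, and we let them evolve under a dynamics that is reversible for their joint law. This halves the information and hardly changes the average of $F$. The operation can be repeated, because the conditional law of each point given its predecessors is prescribed exactly. As a result, the previous loss is replaced by its logarithm (Theorem~\ref{thm:main}).

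Several ingredients are borrowed. Bounding the bias of a data-dependent choice by an information is the method of \citet{RZ20} and \citet{XR17}. Bounding a displacement by the entropy dissipated goes back to \citet{OV00}, and its matrix form appears in \citet{CM17}, \citet{RD19} and \citet{GJL20}. Averaging a few samples is in the spirit of Maurey's empirical method \citep{Pisier81}. The new element is the recursive construction of Proposition~\ref{prop:induction}.

The result falls short of a complete answer. A factor remains that grows, very slowly, with the size of the state space, and we do not know whether it is necessary.

Section~\ref{sec:setting} describes the setting and the smoothing operators. Section~\ref{sec:main} states the main result and reduces it to two propositions. These are proved in the Appendices.

\section{Setting and methods}\label{sec:setting}

\subsection{Framework}

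Let $X$ be a random point of a space $\Omega$, with law $\mu$. Two situations are treated together.
\begin{enumerate}
\item The set $\Omega$ has $N$ elements, $\mu$ is positive, and $\kappa(x,y)\geq0$ are jump rates with $\mu(x)\kappa(x,y)=\mu(y)\kappa(y,x)$. We put $m=\ln N$ and
\[
\Gamma(F)(x)=\tfrac12\sum_y\kappa(x,y)\big(F(x)-F(y)\big)^2 .
\]
\item The space is $\Omega=\R^n$. We put $m=n$ and $\Gamma(F)=\sum_{i=1}^n(\partial_iF)^2$.
\end{enumerate}
We call them Case~1 and Case~2. The formulas for $\Gamma$ make sense for real and for Hermitian matrix-valued functions. For real $f$, let $\cE(f)=\int\Gamma(f)\ud\mu$. For $g\geq0$, let $\Ent(g)=\int g\ln g\ud\mu-\int g\ud\mu\,\ln\int g\ud\mu$.

The only assumption on $\mu$ is the scalar inequality of \citet{Gross75},
\begin{equation}\label{eq:lsi}
\Ent(f^2)\leq\alpha\,\cE(f),
\end{equation}
for all real $f$, taken smooth and bounded with bounded gradient in Case~2. The function $F$ takes values in the $d\times d$ Hermitian matrices and satisfies
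\begin{equation}\label{eq:lip}
\Gamma(F)\preceq v\,\mathrm{Id}.
\end{equation}
In Case~2, $F$ is Lipschitz and \eqref{eq:lip} holds Lebesgue almost everywhere. This implies $\|F(x)-F(x')\|\leq\sqrt v\,|x-x'|$, where $\|\cdot\|$ is the operator norm. We take $\alpha,v>0$.

We use the following classical facts \citep[see][]{Ledoux01,BGL14}. Inequality \eqref{eq:lsi} holds for the product measure $\mu^K$ with the same constant. In Case~2, it implies that $X$ has moments of all orders and that each coordinate has variance at most $\alpha/2$. Also in Case~2, if $\xi$ is an independent standard Gaussian vector, the law of $X+\varepsilon\xi$ satisfies \eqref{eq:lsi} with constant $\alpha+2\varepsilon^2$.

We say that $\mu$ is \emph{regular} in Case~1, and also in Case~2 if it has a continuous positive density. In the latter situation, \eqref{eq:lsi} extends to the Sobolev space $W^{1,2}(\mu)$. By rescaling the rates or the space, and then $F$, every proof below is reduced to
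\begin{equation}\label{eq:norm}
\alpha=v=1,\qquad \E F(X)=0 .
\end{equation}

\subsection{Labels and information}

A \emph{label} is a random variable $U$ with values in a finite set $\cU$ and with a positive law $\pi$. To each $u\in\cU$ we attach a $d\times d$ density matrix $\sigma_u$, that is, a positive semidefinite matrix of trace one.

For a random variable $T$, we write $r(T)$ for the conditional law of $U$ given $T$. The Shannon information is then $I(T;U)=\E\KL(r(T),\pi)$. With $S(\sigma)=-\tr\sigma\ln\sigma$, the Holevo information is
\[
\chi(T)=S(\E\sigma_U)-\E\,S\big(\E[\sigma_U\mid T]\big).
\]
The concavity of $S$ and the monotonicity of quantum relative entropy \citep[see][]{Wilde17} give
\begin{equation}\label{eq:holevo}
0\leq\chi(T)\leq\min\big(\chi(U),\,I(T;U)\big),\qquad \chi(U)\leq\ln d-\E S(\sigma_U).
\end{equation}
Thus $\chi(U)$ never exceeds $\ln d$, however large $\cU$ may be.

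\subsection{Smoothing by resolvents}\label{sec:resolvent}

Let $\mu$ be regular and $K\geq1$. On $\Omega^K$, the operator $\Gamma$ is the sum of the operators acting on the $K$ coordinates. In Case~1, this corresponds to rates $\kappa_K$ that move one coordinate at a time. The symbols $\cE$ and $\Ent$ on $\Omega^K$ refer to $\mu^K$.

A \emph{weight} is a probability density $\varphi$ with respect to $\mu^K$ that lies between two positive constants. Put $\nu=\varphi\,\mu^K$ and
\begin{align*}
\text{Case 1: }\ \cE_\varphi(f,g)&=\tfrac12\sum_{y,y'}\min\big(\varphi(y),\varphi(y')\big)\mu^K(y)\kappa_K(y,y')\,\big(f(y)-f(y')\big)\big(g(y)-g(y')\big),\\
\text{Case 2: }\ \cE_\varphi(f,g)&=\int\nabla f\cdot\nabla g\ud\nu .
\end{align*}
The domain consists of all functions in Case~1, and is $W^{1,2}(\mu^K)$ in Case~2. We write $\cE_\varphi(f)=\cE_\varphi(f,f)$.

For $s>0$ and $p\in L^2(\nu)$, the resolvent $q=R_{\varphi,s}\,p$ is the unique element of the domain such that
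\begin{equation}\label{eq:resolvent}
\int(p-q)\,\zeta\ud\nu=s\,\cE_\varphi(q,\zeta)\qquad\text{for all $\zeta$ in the domain.}
\end{equation}
As $\cE_\varphi$ is a Dirichlet form, $R_{\varphi,s}$ is a self-adjoint Markov operator on $L^2(\nu)$. In particular, it preserves positivity, constants and integrals. We abbreviate $R_{1,s}$ to $R_s$.

Taking $\zeta$ in \eqref{eq:resolvent} to depend on one coordinate shows that $R_s$ commutes with taking marginals. In other words, the $i$th marginal of $R_sp$ is obtained by applying the resolvent $R_s$ of $\Omega$ to the $i$th marginal of $p$.

Let $Y$ have law $\nu$, and let $p_u(y)=P(U=u\mid Y=y)$. The \emph{$(\varphi,s)$-smoothing} of $(U,Y)$ is the pair $(U,Y')$ in which $Y'$ has law $\nu$ and $P(U=u\mid Y'=y)=(R_{\varphi,s}\,p_u)(y)$. The law of $U$ is unchanged. When $\varphi=1$, smoothing amounts to applying $R_s$ to the conditional densities of $Y$ given $U$.

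\section{Subgaussian bounds for matrix-valued functions}\label{sec:main}

\subsection{Main result}

Write $\log_2^+z=\max(\log_2z,0)$, and set
\[
A(z)=10+2\sqrt{\ln\big(1+2\log_2^+z\big)} .
\]
For large $z$, the quantity $A(z)^2$ is of order $\ln\ln z$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:lsi} and \eqref{eq:lip}, in Case~1 or in Case~2. For every $d\geq1$ and every real $\theta$,
\begin{equation}\label{eq:mgf}
\frac1d\,\E\tr e^{\theta(F(X)-\E F(X))}\leq\exp\big(1+A(m)^2\alpha v\,\theta^2\big).
\end{equation}
Consequently, for every $t\geq0$,
\begin{equation}\label{eq:tail}
P\big(\|F(X)-\E F(X)\|\geq t\big)\leq2e\,d\,\exp\Big(-\frac{t^2}{4A(m)^2\alpha v}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\E\|F(X)-\E F(X)\|\leq2A\Big(\frac{m}{\ln2d}\Big)\sqrt{\alpha v\ln2d}.
\end{equation}
\end{thm}

A few comments are in order.
\begin{itemize}
\item The right-hand side of \eqref{eq:mgf} does not involve $d$. The factor $A(m)^2$ is of order $\ln\ln n$ on $\R^n$, and of order $\ln\ln\ln N$ on $N$ states. In Case~1, it does not depend on $\mu_{\min}$.
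\item Diagonal Gaussian matrices show that the term $\sqrt{\alpha v\ln d}$ in \eqref{eq:mean} is necessary. Only the factor $A$ can be improved.
\item The gain is most visible when $d$ is exponentially large. Consider an operator on $Q$ qubits that depends on polynomially many random parameters. The bound \eqref{eq:mean} is then of order $\sqrt{\alpha v\,Q\ln\ln Q}$. The Poincar\'e inequality gives $\sqrt{\alpha v}\,Q$. Running the dynamics until it forgets the top eigenvector gives $\sqrt{\alpha v\,Q\ln Q}$.
\end{itemize}

\subsection{A transport inequality with the Holevo information}

Theorem~\ref{thm:main} is derived from a bound on the bias created by choosing a density matrix after looking at $X$. Set
\[
\Lambda(z)=8+2\sqrt{\ln\big(1+\log_2^+z\big)},
\]
so that $A(z)=\Lambda(z^2)+2$.

\begin{thm}\label{thm:tool}
Assume \eqref{eq:lsi} and \eqref{eq:lip}, with $\mu$ regular. Let $U$ be a label jointly distributed with $X$, and let $h,H>0$ be such that $\chi(U)\leq h$ and $I(U;X)\leq H$. Then
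\[
\E\tr\big[\sigma_U\big(F(X)-\E F(X)\big)\big]\leq\Lambda(H/h)\sqrt{\alpha v\,h}.
\]
\end{thm}

The scalar theory bounds the same quantity by a multiple of $\sqrt{\alpha vH}$. Theorem~\ref{thm:tool} replaces $H$ by $h$ at the price of an iterated logarithm of their ratio.

Any bound on $H$ can be inserted. For example, replace $F$ by $F\oplus(-F)$, and let $U$ maximize the centered quadratic form over a $1/4$-net of the unit sphere of $\mathbf C^{2d}$. Such a net needs at most $9^{4d}$ points and captures half of the norm. Hence the factor $A(m/\ln 2d)$ in \eqref{eq:mean} may also be replaced by $\Lambda(13d)$.

\subsection{Proof of Theorem~\ref{thm:main}}

In Case~2, we may replace $X$ by $X+\varepsilon\xi$ and let $\varepsilon$ tend to $0$ at the end, using Fatou's lemma. So we assume that $\mu$ is regular and that \eqref{eq:norm} holds.

Fix $\theta>0$. The Gibbs variational principle reads
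\[
Z(x):=\ln\Big(\frac1d\tr e^{\theta F(x)}\Big)=\max_\sigma\big\{\theta\tr\sigma F(x)-\ln d+S(\sigma)\big\},
\]
the maximum being over density matrices. We first show that, for every $\ell>0$,
\begin{equation}\label{eq:softmax}
\E Z(X)\leq\theta A\sqrt\ell+\theta^2A^2/4,\qquad\text{where }A=A(m/\ell).
\end{equation}
By monotone convergence, it is enough to prove this when the maximum is restricted to a finite set of density matrices. Call the restricted maximum $Z_0$.

In Case~1, put $X'=X$. Then $I(X';X)\leq m$. In Case~2, put $X'=X+\sqrt{\ell/n}\,\xi$. The capacity of the Gaussian channel gives
\[
I(X';X)\leq\frac n2\ln\Big(1+\frac{n}{2\ell}\Big)\leq\frac{m^2}{\ell}.
\]
In both cases, $\E\|F(X')-F(X)\|\leq\sqrt\ell$ and $I(X';X)\leq\ell\max(1,m/\ell)^2$.

Let $\sigma_U$ attain the maximum in $Z_0(X')$, and put $h_0=\ln d-\E S(\sigma_U)\geq0$. By \eqref{eq:holevo}, Theorem~\ref{thm:tool} applies with $h=h_0+\ell$ and $H=\ell\max(1,m/\ell)^2$. Here $\Lambda(H/h)\leq A-2$. Therefore
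\begin{align*}
\E Z_0(X)&\leq\E Z_0(X')+\theta\sqrt\ell\leq\theta\,\E\tr\sigma_UF(X)-h_0+2\theta\sqrt\ell\\
&\leq\theta(A-2)\sqrt{h_0+\ell}-h_0+2\theta\sqrt\ell\leq\theta A\sqrt\ell+\big(\theta A\sqrt{h_0}-h_0\big).
\end{align*}
The last bracket is at most $\theta^2A^2/4$, which proves \eqref{eq:softmax}.

To obtain \eqref{eq:mean}, apply \eqref{eq:softmax} to the $2d\times2d$ matrix $F\oplus(-F)$, with $\ell=\ln2d$. For this matrix, $\|F\|\leq(Z+\ell)/\theta$. The choice $\theta=2\sqrt\ell/A$ gives $\E\|F(X)\|\leq2A\sqrt\ell$.

We turn to \eqref{eq:mgf}. If $\sigma$ attains the maximum in $Z(x)$, then $Z(x)-Z(y)\leq\theta\tr\sigma(F(x)-F(y))$. Also, $(\tr\sigma B)^2\leq\tr\sigma B^2$ for Hermitian $B$. It follows that $\sum_y\kappa(x,y)(Z(x)-Z(y))_+^2\leq2\theta^2$ in Case~1, and that $|\nabla Z|\leq\theta$ in Case~2. In both cases, for $\lambda>0$,
\[
\Ent(e^{\lambda Z})\leq\cE(e^{\lambda Z/2})\leq\tfrac12\lambda^2\theta^2\,\E e^{\lambda Z(X)} .
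\]
Herbst's argument \citep{Ledoux01} yields $\ln\E e^{Z(X)}\leq\E Z(X)+\theta^2/2$. We insert \eqref{eq:softmax} with $\ell=1$ and use $\theta A\leq1+\theta^2A^2/4$. This gives $\ln\E e^{Z(X)}\leq1+\theta^2A^2$.

Negative values of $\theta$ are covered by changing $F$ into $-F$. Finally, \eqref{eq:tail} follows from Markov's inequality with $\theta=\pm t/(2A^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:tool}}\label{sec:prooftool}

We assume \eqref{eq:norm}. We may also assume that every $\sigma_u$ is positive definite. Indeed, replacing $\sigma_u$ by $(1-\varepsilon)\sigma_u+\varepsilon\,\mathrm{Id}/d$ does not increase $\chi(U)$, and it multiplies the quantity to be bounded by $1-\varepsilon$.

For a random point $Y$ of $\Omega$, we call
\[
V(Y)=\E\tr\sigma_UF(Y)
\]
the \emph{value} of $Y$. The aim is to transform $X$ into a point that carries little information on $U$ and has almost the same value.

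The first proposition describes one smoothing. Its proof is in Appendix~\ref{app:resolvent}.

\begin{prop}[Effect of a smoothing]\label{prop:step}
Let $\varphi$ be a weight on $\Omega^K$, let $Y$ have law $\varphi\mu^K$, and let $(U,Y')$ be the $(\varphi,s)$-smoothing of $(U,Y)$. Put $q_u(y)=P(U=u\mid Y'=y)$. Then
\begin{equation}\label{eq:fisher}
4s\sum_u\cE_\varphi(\sqrt{q_u})\leq I(U;Y).
\end{equation}
If $G$ is a Hermitian matrix-valued function on $\Omega^K$ with $\Gamma(G)\preceq w\,\mathrm{Id}$, Lipschitz in Case~2, then
\begin{equation}\label{eq:shift}
\big|\E\tr\sigma_UG(Y)-\E\tr\sigma_UG(Y')\big|^2\leq s\,w\,\big(\chi(Y)-\chi(Y')\big).
\end{equation}
\end{prop}

The next lemma, proved in the same appendix, contains what we need from the scalar theory.

\begin{lem}\label{lem:scalar}
For every bounded probability density $g$ on $\Omega$, we have $\Ent(R_1g)\leq\Ent(g)/5$. If $Y$ has law $\mu$, then $|V(Y)|\leq2\sqrt{I(U;Y)}$.
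\end{lem}

We now fix an integer $K\geq1$. Let $k$ be the least integer such that $5^{-k}\leq1/(8K^2)$, and choose $\delta\in(0,1)$ with $\delta\,\E\|F(X)\|\leq\sqrt{h/K}$. On probability densities on $\Omega$, define the affine maps
\[
Mg=R_{1/K}\big((1-\delta)g+\delta\big),\qquad\Pi_j=M^jR_1^k .
\]
Let $g_u$ be the conditional density of $X$ given $U=u$, which is at most $1/\pi_u$. For a probability $r$ on $\cU$, put $g_r=\sum_ur_ug_u$, so that $g_\pi=1$. The map $M$ does not increase entropy. Lemma~\ref{lem:scalar} and the data processing inequality therefore give
\begin{equation}\label{eq:weak}
\Ent(\Pi_jg_r)\leq\frac{\Ent(g_r)}{8K^2}\leq\frac{\KL(r,\pi)}{8K^2}\qquad\text{for all $j\geq 0$ and all $r$.}
\end{equation}

The main step is the following statement. It is proved by induction in Appendix~\ref{app:induction}.

\begin{prop}[Repeated halving]\label{prop:induction}
Let $j\geq0$, and let $D$ be any finitely valued random variable jointly distributed with $U$. The law of $(D,U)$ can be extended by a random point $Y$ of $\Omega$ in such a way that
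\begin{enumerate}
\item[\textup{(a)}] the conditional density of $Y$ given $D$ is $\Pi_jg_{r(D)}$;
\item[\textup{(b)}] $I(D,U;Y)\leq2^{-j}H+I(D;U)/(4K)$;
\item[\textup{(c)}] $V(Y)\geq V(X)-\sqrt{kh}-4j\sqrt{h/K}$.
\end{enumerate}
\end{prop}

By (a), the point $Y$ has law $\mu$. We only need the proposition for a constant $D$, but the general form is what allows the induction to run. Its strength lies in (c): the term $\sqrt{kh}$ is paid once, and each halving then costs only $4\sqrt{h/K}$.

To conclude, put $L=\max(1,\lceil\log_2(H/h)\rceil)$ and $K=L^2$. Apply Proposition~\ref{prop:induction} with $j=L$ and $D$ constant. Property (b) gives $I(U;Y)\leq h$, so $V(Y)\leq2\sqrt h$ by Lemma~\ref{lem:scalar}. Property (c) then gives
\[
V(X)\leq\big(6+\sqrt k\big)\sqrt h .
\]
We have $k\leq1+\log_5(8L^4)\leq2.3+2.5\ln L$ and $L\leq1+\log_2^+(H/h)$. Hence $6+\sqrt k\leq\Lambda(H/h)$. \qed

\section{Conclusion}

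A scalar logarithmic Sobolev inequality implies subgaussian concentration for matrix-valued functions of every size. The variance is inflated by at most an iterated logarithm of the dimension of the underlying space. The proof uses neither curvature nor a product structure, and it covers finite reversible chains and measures on $\R^n$ in the same way.

The question of Huang and Tropp remains open in its dimension-free form. Theorem~\ref{thm:main} severely restricts any counterexample. To exceed the conjectured bound by a large factor $B$, one needs at least $\exp\exp(cB^2)$ variables, or at least $\exp\exp\exp(cB^2)$ states, for an absolute constant $c>0$. In our argument, the remaining factor arises because the errors of successive halvings add up, which forces $K$ to grow with their number. Removing it would require treating all scales of information at once.

\appendix

\section{Estimates for the resolvent}\label{app:resolvent}

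We begin with two elementary lemmas. Throughout, $\varphi$ is a weight on $\Omega^K$ and $\nu=\varphi\mu^K$.

\begin{lem}[Dissipation of entropy]\label{lem:dissipation}
Let $p\geq0$ be bounded, and let $q=R_{\varphi,s}\,p$. Then $\sqrt q$ belongs to the domain of $\cE_\varphi$, and
\[
4s\,\cE_\varphi(\sqrt q)\leq\int(p\ln p-q\ln q)\ud\nu .
\]
\end{lem}

\begin{proof}
Suppose first that $p$ is bounded below by a positive constant. Then so is $q$, and we may take $\zeta=\ln q$ in \eqref{eq:resolvent}. Since $p$ and $q$ have the same integral, $\int p\ln(p/q)\ud\nu\geq0$. Thus
\[
s\,\cE_\varphi(q,\ln q)=\int(p-q)\ln q\ud\nu\leq\int(p\ln p-q\ln q)\ud\nu .
\]
Moreover, $\cE_\varphi(q,\ln q)\geq4\cE_\varphi(\sqrt q)$. This is an equality in Case~2. In Case~1, it follows from $(a-b)(\ln a-\ln b)\geq4(\sqrt a-\sqrt b)^2$.

For general $p$, apply the result to $p+\varepsilon$ and let $\varepsilon$ tend to $0$. The form is closed, hence lower semicontinuous on $L^2(\nu)$.
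\end{proof}

\begin{lem}[Removing the weight]\label{lem:product}
Let $q_u\geq0$ satisfy $\sum_uq_u=1$. Assume that $\sqrt\varphi$ and all the $\sqrt{q_u}$ belong to the domain. Then
\[
\sum_u\cE(\sqrt{q_u\varphi})\leq2\sum_u\cE_\varphi(\sqrt{q_u})+2\,\cE(\sqrt\varphi).
\]
\end{lem}

\begin{proof}
In Case~2, the product rule gives $|\nabla\sqrt{q_u\varphi}|^2\leq2\varphi|\nabla\sqrt{q_u}|^2+2q_u|\nabla\sqrt\varphi|^2$. We sum over $u$ and integrate.

In Case~1, consider two points with $\varphi(y')\leq\varphi(y)$, and write
\[
\sqrt{q_u\varphi}(y)-\sqrt{q_u\varphi}(y')=\sqrt{\varphi(y')}\,\big(\sqrt{q_u}(y)-\sqrt{q_u}(y')\big)+\sqrt{q_u(y)}\,\big(\sqrt\varphi(y)-\sqrt\varphi(y')\big).
\]
We square, use $(a+b)^2\leq2a^2+2b^2$, and sum over $u$ and over the pairs of points.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $p_u(y)=P(U=u\mid Y=y)$. Summing Lemma~\ref{lem:dissipation} over $u$ bounds the left-hand side of \eqref{eq:fisher} by
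\[
\sum_u\int(p_u\ln p_u-q_u\ln q_u)\ud\nu=I(U;Y)-I(U;Y').
\]
This proves \eqref{eq:fisher}.

For \eqref{eq:shift}, put $\rho_0=\sum_up_u\sigma_u$ and $\rho=\sum_uq_u\sigma_u$. These functions take values in a compact convex set of positive definite density matrices. Extend $\cE_\varphi$ to Hermitian matrix-valued functions by taking the trace of products. Applying \eqref{eq:resolvent} entrywise, with the test functions $G$ and $\ln\rho$, we obtain
\begin{align}
\E\tr\sigma_UG(Y)-\E\tr\sigma_UG(Y')&=\int\tr(\rho_0-\rho)G\ud\nu=s\,\cE_\varphi(\rho,G),\label{eq:testG}\\
s\,\cE_\varphi(\rho,\ln\rho)&=\int\tr(\rho_0-\rho)\ln\rho\ud\nu\leq\chi(Y)-\chi(Y').\label{eq:testlog}
\end{align}
The last step uses Klein's inequality $\tr\rho_0\ln\rho\leq\tr\rho_0\ln\rho_0$. In view of \eqref{eq:testG} and \eqref{eq:testlog}, it remains to prove that
\begin{equation}\label{eq:flux}
\cE_\varphi(\rho,G)^2\leq w\,\cE_\varphi(\rho,\ln\rho).
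\end{equation}
Let $\lambda(a,b)=(a-b)/(\ln a-\ln b)$, with $\lambda(a,a)=a$, be the logarithmic mean. It is at most $(a+b)/2$.

In Case~1, fix $y,y'$ and put $\Delta=G(y)-G(y')$. Let $(a_i,e_i)$ and $(b_j,f_j)$ be orthonormal eigensystems of $\rho(y)$ and $\rho(y')$. Then
\begin{align*}
\tr\big(\rho(y)-\rho(y')\big)\Delta&=\sum_{i,j}(a_i-b_j)\langle e_i,f_j\rangle\langle f_j,\Delta e_i\rangle,\\
\tr\big(\rho(y)-\rho(y')\big)\big(\ln\rho(y)-\ln\rho(y')\big)&=\sum_{i,j}\frac{(a_i-b_j)^2}{\lambda(a_i,b_j)}\,|\langle e_i,f_j\rangle|^2,\\
\sum_{i,j}\lambda(a_i,b_j)\,|\langle f_j,\Delta e_i\rangle|^2&\leq\tfrac12\tr\big(\rho(y)+\rho(y')\big)\Delta^2 .
\end{align*}
We apply the Cauchy--Schwarz inequality over $i,j,y,y'$, with the coefficients that define $\cE_\varphi$. These coefficients are symmetric in $(y,y')$, and $\min(\varphi(y),\varphi(y'))\leq\varphi(y)$. So the third expression sums to at most $\int\tr\rho\,\Gamma(G)\ud\nu\leq w$. This gives \eqref{eq:flux}.

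In Case~2, work at a fixed point, in an eigenbasis of $\rho$ with eigenvalues $a_i$. For each partial derivative $\partial$, we have $(\partial\ln\rho)_{ij}=(\partial\rho)_{ij}/\lambda(a_i,a_j)$. Hence
\[
|\tr\partial\rho\,\partial G|^2\leq\sum_{i,j}\frac{|(\partial\rho)_{ij}|^2}{\lambda(a_i,a_j)}\;\sum_{i,j}\lambda(a_i,a_j)|(\partial G)_{ij}|^2\leq\tr(\partial\rho\,\partial\ln\rho)\;\tr\rho(\partial G)^2 .
\]
We sum over the derivatives and integrate. A second use of the Cauchy--Schwarz inequality gives \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
By \eqref{eq:lsi} and Lemma~\ref{lem:dissipation},
\[
4\Ent(R_1g)\leq4\,\cE(\sqrt{R_1g})\leq\Ent(g)-\Ent(R_1g),
\]
which is the first claim.

For the second claim, let $Y^{(i)}$ be obtained from $Y$ by $i$ successive $(1,1)$-smoothings. The first claim and \eqref{eq:holevo} give $\chi(Y^{(i)})\leq I(U;Y^{(i)})\leq5^{-i}I(U;Y)$. By \eqref{eq:shift},
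\[
|V(Y^{(i)})-V(Y^{(i+1)})|\leq5^{-i/2}\sqrt{I(U;Y)} .
\]
The conditional densities of $Y^{(i)}$ given $U$ are uniformly bounded, and they tend to $1$ in $L^1(\mu)$ by Pinsker's inequality. They therefore converge in $L^2(\mu)$, and $V(Y^{(i)})\to0$. Finally, $\sum_{i\geq0}5^{-i/2}\leq2$.
\end{proof}

\section{The recursive construction}\label{app:induction}

The induction hypothesis concerns finitely valued variables, whereas points of $\Omega$ may be continuous. The following form of the splitting lemma of \citet{AM95} bridges this gap.

\begin{lem}[Splitting]\label{lem:split}
Let $T$ be a random variable jointly distributed with $U$, and let $b>0$. On an extension of the probability space, there is a finitely valued variable $W$ such that $U$ and $T$ are conditionally independent given $W$, and $I(W;U)\leq I(T;U)+b$.
\end{lem}

\begin{proof}
Triangulate the simplex of probabilities on $\cU$ so finely that the continuous function $\KL(\cdot,\pi)$ varies by at most $b$ on each cell. Write $r=\sum_z\beta_z(r)\,z$ in barycentric coordinates, where $z$ runs over the vertices.

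Given $T$ and $U=u$, draw $W=z$ with probability $\beta_z(r)z_u/r_u$, where $r=r(T)$. Then $P(W=z,U=u\mid T)=\beta_z(r)z_u$. So the conditional law of $U$ given $(T,W)$ is $W$ itself, which proves the conditional independence. Since $W$ and $r(T)$ lie in a common cell,
\[
I(W;U)=\E\KL(W,\pi)\leq\E\KL(r(T),\pi)+b .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induction}]
For $j=0$, let $Y$ have conditional density $R_1^kg_U$ given $(D,U)$. Property (a) holds by linearity. Property (b) holds because $I(D,U;Y)=I(U;Y)\leq H$.

The pair $(U,Y)$ results from $(U,X)$ by $k$ successive $(1,1)$-smoothings. The corresponding decrements of $\chi$ are nonnegative and have sum at most $h$. Thus (c) follows from \eqref{eq:shift} and the Cauchy--Schwarz inequality.

Assume now that the statement holds at rank $j$ for every finitely valued variable, and fix $D$. Put
\[
a=\frac1{4K},\qquad b=2^{-j}H,\qquad c=I(D;U),\qquad v_j=V(X)-\sqrt{kh}-4j\sqrt{h/K}.
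\]

\medskip\noindent\emph{Step 1: a block of almost independent points.}
We construct $Y_1,\dots,Y_K$ one after the other. Let $T_i=(D,Y_1,\dots,Y_{i-1})$, and let $W_i$ be given by Lemma~\ref{lem:split} for $T_i$ and $b$. The induction hypothesis, applied to $W_i$, provides a conditional law for a point given $(W_i,U)$. We draw $Y_i$ from this law, independently of $T_i$ given $(W_i,U)$. In particular, $V(Y_i)\geq v_j$.

Given $(T_i,W_i)$, the label $U$ has law $r(W_i)$. By (a), the conditional density of $Y_i$ is then $\Pi_jg_{r(W_i)}$. This expression is affine in $r(W_i)$. Taking conditional expectations, we find that
\begin{equation}\label{eq:exact}
Y_i\text{ has density }\Pi_jg_{r(T_i)}\text{ given }T_i,\quad\text{and density }\Pi_jg_{r(D)}\text{ given }D .
\end{equation}

Next, put $c_i=I(T_i;U)+b$, so that $I(W_i;U)\leq c_i$. By data processing and (b),
\[
I(U;Y_i\mid T_i)\leq I(T_i,U;Y_i)\leq I(W_i,U;Y_i)\leq b+a\,c_i .
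\]
The chain rule gives $c_1=c+b$ and $c_{i+1}\leq(1+a)c_i+b$. Hence $c_i\leq(1+a)^{i-1}(c+ib)$. Since $(1+a)^K\leq2$, we get
\[
c_i\leq\bar c:=2(c+Kb)\qquad\text{for }i\leq K .
\]

Let $\mathbf Y=(Y_1,\dots,Y_K)$, and let $\psi_D$ be its conditional density given $D$, with respect to $\mu^K$. The chain rule, together with \eqref{eq:exact} and \eqref{eq:weak}, yields
\begin{equation}\label{eq:block}
I(U;\mathbf Y\mid D)\leq K(b+a\bar c),\qquad
\E\Ent(\psi_D)=\sum_{i=1}^K\E\Ent\big(\Pi_jg_{r(T_i)}\big)\leq\frac{\bar c}{8K}.
\end{equation}
Each $Y_i$ has law $\mu$, and $(W_i,U)$ takes finitely many values. So the conditional densities of $Y_i$ given $(W_i,U)$ are bounded. The same is therefore true of the conditional densities of $\mathbf Y$ given $(D,U)$.

\medskip\noindent\emph{Step 2: regularization.}
Apply the map $p\mapsto R_{1/K}((1-\delta)p+\delta)$, on $\Omega^K$, to the conditional densities of $\mathbf Y$ given $(D,U)$. This defines a new block $\mathbf Y'$. Its conditional density given $D$,
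\[
\varphi_D=R_{1/K}\big((1-\delta)\psi_D+\delta\big),
\]
is a weight. By Lemma~\ref{lem:dissipation} and the convexity of entropy, $\cE(\sqrt{\varphi_D})\leq\frac K4\Ent(\psi_D)$. Combining this with \eqref{eq:block} and data processing, we obtain
\begin{equation}\label{eq:regular}
I(U;\mathbf Y'\mid D)\leq K(b+a\bar c),\qquad\E\,\cE(\sqrt{\varphi_D})\leq\frac{\bar c}{32}.
\end{equation}

The resolvent commutes with taking marginals, so the conditional densities of each coordinate are transformed by $M$. By \eqref{eq:exact}, each $Y_i'$ has density $\Pi_{j+1}g_{r(D)}$ given $D$.

Mixing with the constant density multiplies $V(Y_i)$ by $1-\delta$. This changes it by at most $\delta\,\E\|F(X)\|\leq\sqrt{h/K}$. The resolvent then acts on the pair formed by $U$ and the $i$th coordinate, whose law is $\mu$, as a $(1,1/K)$-smoothing. By \eqref{eq:shift}, this changes the value by at most $\sqrt{h/K}$. Thus
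\[
V(Y'_i)\geq v_j-2\sqrt{h/K}.
\]

\medskip\noindent\emph{Step 3: smoothing for the law of the block.}
Conditionally on each value of $D$, let $(U,\mathbf Y'')$ be the $(\varphi_D,2)$-smoothing of $(U,\mathbf Y')$. Labels of conditional probability zero are discarded. Let $Y$ be a coordinate of $\mathbf Y''$ chosen uniformly and independently. We check the three properties at rank $j+1$.

The conditional law of the block given $D$ has not changed. This proves (a).

For (c), consider $G(y)=\frac1K\sum_{i=1}^KF(y_i)$. We have
\[
\Gamma(G)(y)=\frac1{K^2}\sum_{i=1}^K\Gamma(F)(y_i)\preceq\frac1K\,\mathrm{Id},\qquad V(Y)=\E\tr\sigma_UG(\mathbf Y'').
\]
Let $h_D=S(\E[\sigma_U\mid D])-\E[S(\sigma_U)\mid D]$ be the Holevo information of $U$ under the conditional law. By the concavity of $S$, we have $\E h_D\leq\chi(U)\leq h$. Applying \eqref{eq:shift} conditionally on $D$, and then Jensen's inequality, we get
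\[
V(Y)\geq\frac1K\sum_{i=1}^KV(Y_i')-\E\sqrt{2h_D/K}\geq v_j-(2+\sqrt2)\sqrt{h/K}\geq v_{j+1}.
\]

For (b), fix a value of $D$. Write $r=r(D)$ and $q_u(y)=P(U=u\mid D,\mathbf Y''=y)$. The conditional density of $\mathbf Y''$ given $D$ and $U=u$ is $q_u\varphi_D/r_u$. Inequality \eqref{eq:lsi} on $\Omega^K$ and Lemma~\ref{lem:product} give
\[
\sum_ur_u\Ent\Big(\frac{q_u\varphi_D}{r_u}\Big)\leq\sum_u\cE(\sqrt{q_u\varphi_D})\leq2\sum_u\cE_{\varphi_D}(\sqrt{q_u})+2\,\cE(\sqrt{\varphi_D}).
\]
We bound the last sum by \eqref{eq:fisher} with $s=2$, average over $D$, and use \eqref{eq:regular}. The expectation of the left-hand side is then at most
\[
\frac K4(b+a\bar c)+\frac{\bar c}{16}.
\]
Relative to the product measure $\mu^K$, the entropies of the $K$ marginals of a density add up to at most its entropy. Entropy is also convex, and $Y$ has law $\mu$. It follows that
\[
I(D,U;Y)\leq\frac{b+a\bar c}4+\frac{\bar c}{16K}=\frac b4+\frac{a\bar c}2=\frac b4+a(c+Kb)=\frac b2+ac .
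\]
This is (b) at rank $j+1$, and the induction is complete.
\end{proof}

\end{document}
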